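\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\bpi}{\boldsymbol{\pi}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\mov}{\operatorname{MoV}}
\newcommand{\stv}{\operatorname{STV}}
\newcommand{\opt}{\operatorname{opt}}

\title{The Decisive Margin of Private STV in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The winner of an election can be published with differential privacy when the margin of victory is large enough. For Single Transferable Vote (STV) with $m$ candidates, a margin of $\Theta(\log m)$ is necessary and sufficient if running time is unrestricted. We show that, under standard assumptions, the margin needed in polynomial time is $m^{1\pm o(1)}$, which is exponentially larger. We give a polynomial-time $\eps$-differentially private algorithm that finds the winner at margin $\tilde O(m/\eps)$. Assuming that one-way functions exist and that $k$-Clique is not fixed-parameter tractable, we prove that no polynomial-time algorithm works at margin $m^{1-\zeta}/\eps$, for any $\zeta>0$. This holds even for approximate privacy and success probability $1\%$. The worst-case Clique assumption alone gives a lower bound of $m^{\Omega(1)}$. Previously, even a logarithmic margin with constant failure probability had not been ruled out. The lower bounds rest on a connection between differential privacy and secret sharing.
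\end{abstract}

\section{Introduction}

Differential privacy (DP) limits how much one person's record can affect the output of a computation \citep{DMNS06}. Its statistical cost is known for many tasks, but its computational cost is much less understood. In particular, we know few natural tasks that can be solved efficiently, can be solved privately, and cannot be solved in both ways at once.

\citet{HMSV26} proposed such a task from voting. They measure a private algorithm by its \emph{decisive margin}, the margin of victory above which it returns the true winner with high probability. For the common voting rules, they show that the optimal decisive margin is $\Theta(\log(m)/\eps)$, where $m$ is the number of candidates. They achieve it in polynomial time for each of their rules except Single Transferable Vote (STV), also called instant runoff.

For STV they prove the following barrier. Unless NP $\subseteq$ BPP, no efficient $\eps$-DP algorithm has both constant failure probability at margin $C_1\log(m)/\eps$ and failure probability $m^{-C_3}$ at a polynomial margin, where $C_3>4C_1$. Their proof needs both requirements. It leaves room for an efficient algorithm that is right $99\%$ of the time at margin $O(\log(m)/\eps)$. In the other direction, adding noise to every elimination round gives margin $\tilde O(m^2/\eps)$, by their Corollary~A.6.

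\paragraph{Our contributions.}
We resolve the following question up to a factor $m^{o(1)}$.
\begin{quote}
\emph{How large must the margin of an STV election be before its winner can be published privately in polynomial time?}
\end{quote}
Table~\ref{tab:results} lists the bounds.

\begin{table}[ht]
\centering\small
\begin{tabular}{@{}llll@{}}
\hline
\textbf{Setting} & \textbf{Assumption} & \textbf{Previous} & \textbf{This paper}\\
\hline
Unrestricted time & none & $\Theta(\log m)$ & \\
Polynomial time, upper bound & none & $\tilde O(m^2)$ & $\tilde O(m)$\\
Polynomial time, lower bound & Clique, one-way functions & $\Omega(\log m)$ & $m^{1-\zeta}$\\
Polynomial time, lower bound & Clique & $\Omega(\log m)$ & $m^{\Omega(1)}$\\
Polynomial time, lower bound\textsuperscript{\dag} & NP $\nsubseteq$ BPP & $\Omega(\log m)$ & $2^{(\log m)^{1-\zeta}}$\\
\hline
\end{tabular}
\caption{Decisive margins for STV under central DP with constant failure probability, omitting a factor $1/\eps$. The constant $\zeta>0$ is arbitrary. The exponent in $m^{\Omega(1)}$ depends on the exponent of the running time. In the row marked \dag, $\eps$ is part of the input.}
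\label{tab:results}
\end{table}

Our first contribution is an efficient algorithm with margin $\tilde O(m/\eps)$ (Theorem~\ref{thm:upper}). One ballot can pass through $m$ close eliminations, which seems to call for noise of order $m$ on each of $m$ candidates. We instead let the noise follow the ballots that need it, and we reuse the noise of eliminated candidates.

Our second contribution is a matching lower bound (Theorem~\ref{thm:tight}). We secret-share the name of the winner among the voters and let the STV count reconstruct it. The sharing is built from an instance of a hard problem. On no-instances, reconstruction survives almost $m$ changed ballots, so a useful algorithm must find the winner. On yes-instances, removing a few voters erases the secret, so a private algorithm cannot find it. The reduction never needs to know who these voters are.

The same approach gives an exponential gap without cryptography (Theorem~\ref{thm:clique}). As \citet{KKM26} observe, computational lower bounds in DP have typically either used cryptography \citep{DNRRV09,UV20} or rerun an algorithm until a rare output appears \citep{GH22,HMSV26}. Their own bounds concern implicit solutions of NP-hard problems. \citet{LRSS25} prove query lower bounds for privately evaluating a black-box function. We know of no earlier result in which a worst-case assumption makes it hard to output the value of an easy function privately with constant success probability, at parameters where an inefficient algorithm can do so.

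\paragraph{Organization.}
Section~\ref{sec:prelim} gives definitions, Section~\ref{sec:alg} the algorithms, and Section~\ref{sec:lower} the lower bounds. Complete proofs are in the appendix.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Voting}

A \emph{profile} $\bpi=(\pi_1,\dots,\pi_n)$ lists $n$ \emph{ballots}, each a ranking of the same $m\ge2$ candidates. Two profiles are \emph{$k$-neighbors} if at most $k$ voters have different ballots in them, and \emph{neighbors} if $k=1$.

STV has $m-1$ rounds. In each round, a ballot counts for its favorite remaining candidate, and the \emph{score} of a candidate is the number of ballots that count for it. The candidate with the lowest score is eliminated, with ties broken by a fixed order. The last remaining candidate is the winner $\stv(\bpi)$.

The \emph{margin of victory} $\mov(\bpi)$ is the least $k$ such that some $k$-neighbor of $\bpi$ has a different winner.

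\begin{definition}[\citealt{HMSV26}]
An algorithm $\cM$ is \emph{$(\tau,\gamma)$-useful} for STV if $\Pr[\cM(\bpi)=\stv(\bpi)]\ge1-\gamma$ whenever $\mov(\bpi)\ge\tau$.
\end{definition}

\subsection{Differential Privacy}

An algorithm $\cM$ is \emph{$(\eps,\delta)$-DP} if $\Pr[\cM(\bpi)\in O]\le e^\eps\Pr[\cM(\bpi')\in O]+\delta$ for all neighbors $\bpi,\bpi'$ and all events $O$. It is \emph{$\eps$-DP} if $\delta=0$. For $k$-neighbors, iterating the definition gives
\begin{equation}\label{eq:group}
\Pr[\cM(\bpi)\in O]\le e^{k\eps}\bigl(\Pr[\cM(\bpi')\in O]+k\delta\bigr).
\end{equation}

\subsection{Complexity Assumptions}

\begin{assumption}[Clique]\label{as:clique}
For every constant $c$ there is an integer $k\ge3$ such that no bounded-error randomized algorithm decides in time $O(S^c)$ whether an $S$-vertex graph has a $k$-clique.
\end{assumption}

This is the randomized, fixed-$k$ form of W[1] $\ne$ FPT. It follows from the randomized Exponential Time Hypothesis \citep{CHKX06}.

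\begin{assumption}\label{as:owf}
There is a one-way function secure against polynomial-size circuits.
\end{assumption}

A \emph{monotone} circuit or formula $\Gamma$ has only AND and OR gates, of fan-in two. Its size $|\Gamma|$ counts inputs and gates. A set of inputs \emph{satisfies} $\Gamma$ if setting exactly these inputs to $1$ makes the output $1$. We write $\opt(\Gamma)$ for the least size of a satisfying set.

\section{Algorithms}
\label{sec:alg}

\subsection{Quasi-Polynomial Time}

We first note that the optimal margin can be reached in quasi-polynomial time. This adapts the shifted inverse mechanism and its black-box version \citep{FDY22,LRSS25}.

\begin{proposition}\label{prop:quasi}
Let $\eps>0$, $\gamma\in(0,1/2)$ and $k=\lceil2\ln(m/\gamma)/\eps\rceil$. There is an $\eps$-DP algorithm for STV that is $(k+1,\gamma)$-useful and runs in time $(nm)^{O(k)}$.
\end{proposition}

For constant $\eps$ and $\gamma$, an NP-hardness reduction would therefore put NP in randomized quasi-polynomial time. This is why our main lower bound uses Assumption~\ref{as:clique}.

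\subsection{Polynomial Time}

\begin{theorem}\label{thm:upper}
For $\eps\in(0,1]$ and $\gamma\in(0,1/2)$, there is an $\eps$-DP algorithm for STV that runs in time polynomial in $n$, $m$, $1/\eps$ and $\log(1/\gamma)$ and is $(\tau,\gamma)$-useful with
\[
\tau=O\!\left(\frac{m\log(m/\gamma)}{\eps}\cdot\log^4\frac{nm\log(m/\gamma)}{\eps}\right).
\]
\end{theorem}

The core is a procedure $\cB$ whose output distribution moves by at most $\theta$ in total variation when one ballot changes. Given $\theta\in(0,1/2]$, set
\begin{gather*}
\alpha=\lceil2\ln(4m^2/\theta)\rceil,\qquad
\beta=\lceil36\alpha\log_2(2n)/\theta\rceil,\qquad
\nu=\ln\bigl(8m\log_2(8n)\bigr),\\
W=m\beta(1+\ln n),\qquad L=\lceil10\nu W\rceil .
\end{gather*}
For each candidate $c$ and each $\sigma\in\{\beta,2\beta,4\beta,\dots\}$, let $Z_{c,\sigma}$ be an independent geometric variable with $\Pr[Z_{c,\sigma}=j]\propto e^{-j/\sigma}$ for integers $j\ge0$.

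\paragraph{The procedure $\cB$.}
The first $L$ voters are \emph{reserved}, and their ballots are ignored. Every other voter $i$ starts out \emph{active}, with \emph{weight} $p_i=1/n$. An active voter is \emph{at} her favorite remaining candidate. Each candidate $c$ starts with \emph{scale} $\sigma_c=\beta$ and \emph{bonus} $b_c=Z_{c,\beta}$. Repeat the following round until one candidate remains, and output that candidate.
\begin{enumerate}
\item For each remaining $c$, let $\mu_c$ be the total weight of the active voters at $c$. Toss coins with heads probability $\min\{1,\exp(\alpha(\mu_c/\sigma_c-1))\}$ until a tail appears. After each head, double $\sigma_c$ and then add $Z_{c,\sigma_c}$ to $b_c$.
\item Each active voter $i$ who is at a candidate $c$ for the first time records $s_i=\sigma_c$.
\item The \emph{noisy score} of $c$ is $b_c$ plus the number of active voters at $c$. Eliminate the candidate with the lowest noisy score, breaking ties as STV does.
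\item Each active voter $i$ who was at the eliminated candidate multiplies $p_i$ by $1+\beta/s_i$. If now $p_i>1$, she \emph{retires} and is no longer active.
\end{enumerate}
The weights only decide where noise is placed. Their update is borrowed from online set cover \citep{AABN09}, and retirement plays the role of an individual privacy filter \citep{FZ21}.

\begin{lemma}\label{lem:stable}
On neighboring profiles, the outputs of $\cB$ have total variation distance at most $\theta$.
\end{lemma}

\begin{lemma}\label{lem:accurate}
If $\mov(\bpi)>L+W$, then $\Pr[\cB(\bpi)=\stv(\bpi)]\ge3/4$.
\end{lemma}

\paragraph{Proof sketch.}
A visit to a candidate of scale $s$ exposes a voter by about $1/s$, and she retires before these amounts add up to $\theta$. The total weight stays below $W$, which bounds the number of retired voters and the sum of the current scales. The bonuses can thus be supplied by the reserved ballots, each of which moves on when its candidate is eliminated. So $\cB$ is an exact STV count on a nearby profile. To obtain Theorem~\ref{thm:upper}, we run $\cB$ many times and apply the exponential mechanism \citep{MT07} to the frequencies of its outputs, in the spirit of \citet{BGH23}. \hfill$\square$

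\section{Lower Bounds}
\label{sec:lower}

The following theorems hold even if usefulness is required only for all sufficiently large $m$.

\begin{theorem}\label{thm:tight}
Suppose Assumptions~\ref{as:clique} and~\ref{as:owf} hold. Let $\zeta,\gamma\in(0,1)$ be constants, and let $\eps=\eps(m)$ be efficiently computable with $1/m\le\eps=o(\log m)$. No polynomial-time $(\eps,\eps m^{-\zeta})$-DP algorithm for STV is $(m^{1-\zeta}/\eps,\gamma)$-useful.
\end{theorem}

The hard profiles have $n=O(m^4)$ voters. On such profiles, Theorem~\ref{thm:upper} gives margin $m(\log m)^{O(1)}/\eps$ for $\eps\le1$.

\begin{theorem}\label{thm:clique}
Suppose Assumption~\ref{as:clique} holds. Let $\eps>0$ and $\gamma\in(0,1)$ be constants, and let $\delta\to0$ as $m\to\infty$. For every polynomial-time $(\eps,\delta)$-DP algorithm for STV, there is a constant $c>0$ such that the algorithm is not $(m^c,\gamma)$-useful.
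\end{theorem}

\begin{theorem}\label{thm:np}
Suppose NP $\nsubseteq$ BPP, and let $\zeta,\gamma\in(0,1)$ be constants. No algorithm for STV that takes $\eps\in(0,1]$ as input and runs in time $(nm/\eps)^{O(1)}$ is both $\eps$-DP and $(2^{(\log m)^{1-\zeta}}/\eps,\gamma)$-useful.
\end{theorem}

\subsection{Simulating Circuits with STV}

A \emph{decoder} is a Boolean circuit $F$ that maps $N$ \emph{records} $x=(x_1,\dots,x_N)$, each in $\{0,1\}^\ell$, to an element of $[M]$. It is \emph{$\rho$-stable at $x$} if its output stays the same whenever at most $\rho$ records are changed.

STV winner determination is P-complete \citep{CLPS17}, and the use of staggered scores to schedule eliminations goes back to \citet{BO91}. We need a simulation that also reads a whole record from one ballot and preserves stability.

\begin{lemma}\label{lem:sim}
There is a constant $c_0$ with the following property. Given a decoder $F$ and integers $\rho\ge c_0$ and $h\ge1$, one can construct a set of $m$ candidates including $w_1,\dots,w_M$, a list of $O(h\rho m^2)$ \emph{public} ballots, and maps $\phi_1,\dots,\phi_N$ from records to ballots. Let $\bpi(x)$ consist of the public ballots and $h$ copies of each $\phi_v(x_v)$. If $F$ is $\rho$-stable at $x$, then
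\[
\stv(\bpi(x))=w_{F(x)}\qquad\text{and}\qquad\mov(\bpi(x))\ge h\rho/c_0 .
\]
The number $m$ depends only on $|F|,N,\ell,M$, and $N+M\le m\le c_0(|F|+N\ell^{c_0}+M^2)$. The construction and the maps take time polynomial in $m$, $\rho$ and $h$.
\end{lemma}

\paragraph{Proof sketch.}
Each gate is a candidate that is eliminated on schedule unless an eliminated predecessor rescues it, so it computes a NOR. Each input bit is read by a close duel between two candidates. We hold the duels for the $j$-th bits of all records together, and keep their survivors until all of these duels are decided. A forged ballot that helps one survivor is then stuck there and cannot affect the other duels. \hfill$\square$

\subsection{From Secret Sharing to Privacy}

Asymptotic statements from now on refer to a size parameter $S$. We let $M$ be the power of two in $[S,2S)$, and all other sizes are polynomial in $S$.

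\begin{definition}
A \emph{sharing} is a random triple $(F,x,a)$ of a decoder of fixed dimensions, records, and a uniform secret $a\in[M]$.
\begin{itemize}
\item It is \emph{$\rho$-robust} if, with probability $1-o(1)$, $F(x)=a$ and $F$ is $\rho$-stable at $x$.
\item It is \emph{$K$-fragile} if there is a fixed set $X$ of at most $K$ positions such that no polynomial-size circuit, given $F$ and $(x_v)_{v\notin X}$, guesses $a$ with probability above $2/M$.
\end{itemize}
\end{definition}

A private and useful algorithm tells these two cases apart.

\begin{lemma}\label{lem:test}
Let $\cM$ be a polynomial-time $(\eps,\delta)$-DP algorithm that is $(h\rho/c_0,\gamma)$-useful. Draw a sharing, form $\bpi(x)$ by Lemma~\ref{lem:sim}, and let $P=\Pr[\cM(\bpi(x))=w_a]$. If the sharing is $\rho$-robust, then $P\ge1-\gamma-o(1)$. If it is $K$-fragile, then
\begin{equation}\label{eq:fragile}
P\le e^{\eps hK}\,(2/M+hK\delta).
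\end{equation}
\end{lemma}

\begin{proof}
The first claim follows from Lemma~\ref{lem:sim} and usefulness. For the second, replace the at most $hK$ ballots of the records in $X$ by a fixed ranking. The new profile is efficiently computable from $F$ and the other records, so on it $\cM$ outputs $w_a$ with probability at most $2/M$. Apply \eqref{eq:group} for each outcome of the sharing and average.
\end{proof}

We build sharings from monotone circuits. Secret sharing was combined with the inapproximability of $\opt$ by \citet{Hir22}, to prove hardness of learning. Part~(a) below is Yao's scheme \citep[see][]{VNSRK03} with commitments added. Part~(b) uses the symmetric matrices of \citet{CDM00}.

\begin{lemma}\label{lem:share}
There is a constant $c_1$ such that the following holds for large $S$.
\begin{enumerate}
\item[(a)] Under Assumption~\ref{as:owf}, given a monotone circuit $\Gamma$ with $N$ inputs, one can sample in time $(|\Gamma|S)^{c_1}$ a sharing with $N$ records, $\ell\le S^{c_1}$ and $|F|\le|\Gamma|S^{c_1}$. It is $\rho$-robust if $\opt(\Gamma)>\rho$, and $K$-fragile if $\opt(\Gamma)\le K$.
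\item[(b)] Unconditionally, given a monotone formula $B$ with at most $S^4$ leaves, one can sample a sharing in time $S^{c_1}$. It is $\rho$-robust if $\opt(B)>2\rho$, and $K$-fragile if $\opt(B)\le K$.
\end{enumerate}
\end{lemma}

\subsection{Hardness of Approximation for Monotone Circuits}

For \eqref{eq:fragile} to be small, $K$ should be a constant. For a tight bound, $\rho$ should be almost as large as the circuit. Part~(b) of the next lemma achieves both.

\begin{lemma}\label{lem:gap}
Fix integers $k\ge3$ and $C\ge4$. Let $G$ be a graph on $S$ vertices, with $S$ large.
\begin{enumerate}
\item[(a)] One can either certify that $G$ has no $k$-clique, or construct a monotone formula $B$ with at most $S^2$ variables and $S^4$ leaves. If $G$ has a $k$-clique, then $\opt(B)\le k^2$. Otherwise $\opt(B)>R:=\lceil S^{1/(3k)}\rceil$.
\item[(b)] From $B$ one can sample a monotone circuit $\Gamma$ with $S^C$ inputs and $|\Gamma|\le S^{C+5}$. If $G$ has a $k$-clique, then $\opt(\Gamma)\le k^{12kC}$. Otherwise $\opt(\Gamma)>S^{C-3}$ with probability $1-o(1)$.
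\end{enumerate}
The running times are $S^{O(1)}$ and $S^{O(C)}$, with exponents independent of $k$.
\end{lemma}

Part~(a) uses the hashing argument of \citet{KLM19}, and we do not claim it as new. Part~(b) composes $B$ with itself along random wirings, in the spirit of \citet{AR08}. See \citet{Mar13} and \citet{GLRZ26} for further work on this parameterized problem.

\section{Conclusion}

Under standard assumptions, polynomial-time private algorithms for STV need a margin of $m^{1\pm o(1)}$, although a logarithmic margin suffices in quasi-polynomial time. The lower bound uses STV only through Lemma~\ref{lem:sim}, so it extends to any task that can simulate a circuit while preserving stability.

The main remaining question is whether one-way functions can be removed from Theorem~\ref{thm:tight}. Without them our bound is polynomial in $m$, but its exponent decreases as the running time grows.

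\appendix

\section{Simulating Circuits with STV}

This appendix proves Lemma~\ref{lem:sim}.

\subsection{Construction}

Fix a binary code that maps $\ell$ bits to $\ell'=O(\ell)$ bits and corrects $\eta\ell'$ errors in polynomial time, for an absolute constant $\eta>0$ \citep{Jus72}. Let $t=\lfloor\eta\rho/2\rfloor$. Taking $c_0\ge4/\eta$ gives $t\ge\rho/c_0$.

Let $F'$ be a circuit with input gates $g_{v,j}$, for $v\in[N]$ and $j\in[\ell']$, that decodes each of its $N$ blocks and applies $F$. It has output gates $w_1,\dots,w_M$, where $w_a$ has value $0$ exactly when $F$ outputs $a$. At a constant-factor cost in size, we may assume that every non-input gate is a NOR, every gate has at most two successors, and the outputs have none. We pad with isolated gates so that the number $s$ of non-input gates depends only on $|F|,N,\ell,M$. Number these gates in topological order, and set
\[
D=h(2t+2),\qquad U=(3\ell'+s+4)D .
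\]
Each candidate has an \emph{offset}, as follows.
\begin{center}
\begin{tabular}{l|l}
candidate & offset\\\hline
\emph{readers} $y^0_{v,j}$ and $y^1_{v,j}$, for $v\in[N]$, $j\in[\ell']$ & $3jD$\\
input gate $g_{v,j}$ & $(3j+1)D$\\
$i$-th non-input gate & $(3\ell'+2+i)D$\\
$3m_0$ \emph{boosters} & $U-D$\\
the \emph{sink} $z$ & $U$
\end{tabular}
\end{center}
Here $m_0$ is the number of candidates that are not boosters, so $m=4m_0$.

A candidate with offset $o$ has a \emph{pile} of $2U+o$ public ballots that rank it first. The piles are as follows, with unspecified positions filled in a fixed order.
\begin{itemize}
\item The pile of a gate $g$ contains $U$ ballots $g\succ g'\succ z$ for each successor $g'$.
\item The pile of $y^b_{v,j}$ contains $2D$ ballots $y^b_{v,j}\succ y^{1-b}_{v,j}\succ z$. The pile of $y^1_{v,j}$ also contains $U$ ballots $y^1_{v,j}\succ g_{v,j}\succ z$.
\item All other ballots in the piles of gates and readers rank $z$ second.
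\item All ballots in the pile of a booster continue with $w_1\succ\dots\succ w_M$.
\end{itemize}
If the codeword of $x_v$ is $(b_1,\dots,b_{\ell'})$, then $\phi_v(x_v)$ is the ballot
\[
y^{b_1}_{v,1}\succ y^{b_2}_{v,2}\succ\dots\succ y^{b_{\ell'}}_{v,\ell'}\succ z .
\]
The bounds on size and running time follow for a large enough $c_0$.

\subsection{Analysis}

Suppose $F$ is $\rho$-stable at $x$, and run STV on any $ht$-neighbor of $\bpi(x)$. It suffices to show that $w_{F(x)}$ wins.

At any point of this count, define the \emph{level} of a remaining candidate as the number of original public ballots that would count for it, minus $2U$. Levels start at the offsets, never decrease, and are multiples of $D$. Every score is at least $2U+\text{level}-ht$. While the sink remains, every other score is at most $2U+\text{level}+ht+h$. Since $D>2ht+h$, a candidate cannot be eliminated while the sink remains and some non-sink candidate has a lower level. We use this fact to follow the count. Call a gate \emph{saved} once it has received $U$ public ballots from another pile. Its level is then above $U$.

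\paragraph{Reading the input.}
The count begins with phases $j=1,\dots,\ell'$. By induction, when phase $j$ starts, all earlier readers are gone, and each earlier input gate is gone or saved. The lowest level is then $3jD$, held by the readers of phase $j$. The phase has three steps.
\begin{enumerate}
\item For each $v$, one of $y^0_{v,j},y^1_{v,j}$ is eliminated. This \emph{decides the duel} $(v,j)$ and raises the survivor to level $(3j+2)D$. So no survivor is eliminated before all $N$ duels are decided. We call the superscript of the survivor the bit \emph{read} at $(v,j)$.
\item The gate $g_{v,j}$ has been saved if and only if the bit read is $0$. The unsaved input gates of the phase have level $(3j+1)D$ and are eliminated next.
\item The surviving readers are eliminated. Their public ballots go to the sink.
\end{enumerate}

We claim that at most $2t$ bits are misread in each phase. Consider the moment when the duel $(v,j)$ is decided, and let $b$ be the true bit. The two readers have equal levels, so under the original ballots $y^b_{v,j}$ would lead by exactly $h$. If it is eliminated, the following two counts therefore sum to at least $h$:
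\begin{itemize}
\item the changed voters whose original ballot would count for $y^b_{v,j}$ at this moment;
\item the changed voters whose new ballot counts for the survivor at this moment.
\end{itemize}
An original ballot of the first kind lies in the pile of $y^b_{v,j}$ or belongs to record $v$, so it appears in only one duel of the phase. A new ballot of the second kind stays with the survivor until all duels of the phase are decided, so it also appears only once. The counts total at most $2ht$ over the phase, which proves the claim.

Thus at most $2t\ell'$ bits are misread in all, and at most $2t/\eta\le\rho$ blocks have more than $\eta\ell'$ errors. By stability, $w_{F(x)}$ is the only output of $F'$ with value $0$ on the bits read.

\paragraph{Evaluating the circuit.}
An input gate is now gone if its value is $1$ and saved if its value is $0$. The non-input gates come next, in topological order. If some predecessor of a gate has value $1$, the elimination of that predecessor has saved the gate. Otherwise the gate is still at its offset, has the lowest level, and is eliminated. By induction, the gates of value $1$ are eliminated and those of value $0$ are saved. Hence $w_{F(x)}$ is the only remaining output.

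\paragraph{Selecting the winner.}
The boosters are at level $U-D$, and all other remaining candidates are at level at least $U$. So the boosters are eliminated next, and their piles go to $w_{F(x)}$. This candidate then has at least $6Um_0-ht$ votes. All others together have at most $3Um_0+hN+ht\le4Um_0+ht$. Since $ht<U$, the candidate $w_{F(x)}$ has a strict majority and wins. \hfill$\square$

\section{Hardness of Approximation for Monotone Circuits}

\begin{proof}[Proof of Lemma~\ref{lem:gap}(a)]
Choose a prime $Q\in[S^{1/k},2S^{1/k}]$. Identify the vertices with distinct polynomials of degree less than $k$ over $\F_Q$. Take a variable $\xi_{uv}$ for each ordered pair of adjacent vertices, and set
\[
B=\bigwedge_{p\in\F_Q}\ \bigvee_{y\in\F_Q^k}\ \bigwedge_{1\le i<j\le k}\ \bigvee_{(u,v):\,u(p)=y_i,\ v(p)=y_j}\xi_{uv}.
\]
There are at most $Q^{k+1}k^2S^2\le S^4$ leaves.

If $u_1,\dots,u_k$ is a clique, then $\{\xi_{u_iu_j}:i<j\}$ satisfies $B$, by taking $y_i=u_i(p)$ for each $p$. Empty disjunctions are false, and we simplify them away. If the whole formula becomes false, this certifies that there is no clique.

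Conversely, suppose a set of at most $R$ variables satisfies $B$. These variables involve at most $2R$ vertices. Two distinct vertices agree at fewer than $k$ points, and $2R^2k<Q$ for large $S$. So at some $p$ all involved vertices take distinct values. Take a $y$ whose conjunction is satisfied for this $p$. Each $y_i$ equals $u_i(p)$ for a unique involved vertex $u_i$. The set must then contain $\xi_{u_iu_j}$ for all $i<j$, so $u_1,\dots,u_k$ is a clique.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gap}(b)]
Let $q=S^C$ and $r=6kC$. The circuit has layers $0,\dots,r$ of $q$ nodes each. Layer $0$ holds the inputs. Each node of a later layer is a copy of $B$, in which every variable is wired to an independent uniform node of the previous layer. The output is the first node of layer $r$. The size is at most $q+rqS^4\le S^{C+5}$.

If $G$ has a $k$-clique, each node can be made true by at most $k^2$ nodes of the previous layer. Hence $\opt(\Gamma)\le k^{2r}$.

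Otherwise, a true node has more than $R$ variables wired to true nodes. Fix a set $X$ of $d$ nodes in one layer, where $1\le d\le S^{C-3}$. A node of the next layer has at least $R$ variables wired into $X$ with probability at most $(S^2d/q)^R\le S^{-R}$, independently of the other nodes. The probability that this happens for $\lceil d/\sqrt R\rceil$ nodes, for some layer, some $d$ and some $X$, is at most
\[
r\sum_{d\ge1}q^{2d}S^{-d\sqrt R}=r\sum_{d\ge1}S^{-d(\sqrt R-2C)}=o(1).
\]
Outside this event, start from any set of at most $S^{C-3}$ true inputs. The number of true nodes drops by a factor of at least $\sqrt R$ in each layer. Since $R^{r/2}\ge S^C$, no node of layer $r$ is true.
\end{proof}

\section{Additional Details for the Algorithms}

\subsection{Quasi-Polynomial Time}

\begin{proof}[Proof of Proposition~\ref{prop:quasi}]
For $Y\subseteq[n]$, let $\bpi_Y$ be $\bpi$ with the ballots in $Y$ replaced by one fixed ranking. Say that a set $X$ of at most $k$ voters \emph{forces} $c$ if $\stv(\bpi_Y)=c$ for all $Y\supseteq X$ with $|Y|\le k$. Let $q_c(\bpi)$ be the least size of a set that forces $c$, or $k+1$ if there is none. These numbers can be computed in time $(nm)^{O(k)}$.

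Suppose $\bpi'$ differs from $\bpi$ only in voter $i$. If $|X|<k$ and $X$ forces $c$ in $\bpi$, then $X\cup\{i\}$ forces $c$ in $\bpi'$. So $|q_c(\bpi)-q_c(\bpi')|\le1$. The exponential mechanism, which outputs $c$ with probability proportional to $e^{-\eps q_c/2}$, is therefore $\eps$-DP. If $\mov(\bpi)>k$, the winner has $q_c=0$ and all other candidates have $q_c=k+1$. The failure probability is at most $me^{-\eps k/2}\le\gamma$.
\end{proof}

\subsection{Stability}

\begin{proof}[Proof of Lemma~\ref{lem:stable}]
Reserved voters do not affect $\cB$, so fix an unreserved voter $i$. A \emph{transcript} $\omega$ consists of all coin outcomes and the elimination order. It does not include the variables $Z_{c,\sigma}$. Let $P^+$ be its distribution on $\bpi$, and let $P^-$ be its distribution when $i$ is ignored and all parameters are kept. Since $P^-$ does not depend on $\pi_i$, it suffices to show that $P^+$ and $P^-$ are at distance at most $\theta/2$.

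A transcript determines all scales. Together with a voter's own ballot, it determines her position, weight and activity at all times. So, for a fixed $\omega$, every voter other than $i$ behaves identically in the two runs. Each of $P^\pm(\omega)$ is a product of two factors. The first is the product of the probabilities of the coin outcomes in $\omega$. The second is the probability of the event $E^\pm$ that the $Z_{c,\sigma}$ make step~3 select, in every round, the candidate that $\omega$ prescribes.

Call $\omega$ \emph{typical} if, in the run that includes $i$, every head is tossed while $\mu_c>\sigma_c/2$. There are at most $m^2$ coin-tossing loops. A loop violates typicality only if its first toss with $\mu_c\le\sigma_c/2$ is a head. Hence
\begin{equation}\label{eq:typical}
P^+[\omega\text{ is not typical}]\le m^2e^{-\alpha/2}\le\theta/4 .
\end{equation}

Fix a typical $\omega$ with $P^+(\omega)>0$. Let $c_1,\dots,c_J$ be the candidates at which $i$ is active, and let $s^{(1)},\dots,s^{(J)}\ge\beta$ be the scales she records there. Her weight at $c_J$ is at most $1$, so $\prod_{j\le J}(1+\beta/s^{(j)})\le2n$. Since $1+u\ge2^u$ on $[0,1]$,
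\begin{equation}\label{eq:budget}
\sum_{j\le J}\frac1{s^{(j)}}\le\frac{\log_2(2n)}{\beta}\le\frac{\theta}{36\alpha}.
\end{equation}

\emph{The eliminations.} Take an outcome in $E^+$, and add $1$ to $Z_{c_j,s^{(j)}}$ for each $j$. This variable is part of the bonus of $c_j$ by step~3 of the round in which $i$ arrives there. From that round on, the shift exactly replaces the vote of $i$. In earlier rounds it can only raise the noisy score of $c_j$, and $c_j$ is not eliminated in those rounds. So the shifted outcome lies in $E^-$. The shift is injective, and by the form of the geometric distribution,
\[
\Pr[E^-]\ge\exp\Bigl(-\sum_j1/s^{(j)}\Bigr)\Pr[E^+].
\]

\emph{The coins.} Ignoring $i$ affects only the coins of the candidates $c_j$, from her arrival on. It lowers $\mu_{c_j}$ by at most $1$. Tails become no less likely. A head tossed at scale $\sigma$ becomes less likely by a factor of at most $e^{\alpha/\sigma}$, and it is unaffected if $\mu_{c_j}\ge\sigma+1$ in the run that includes $i$.

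Write $s=s^{(j)}$, and consider a head of $c_j$ at a scale $\sigma\le s/8$, tossed in the arrival round or later. It must belong to the arrival round, and that round also contains a head at scale $s/2$. By typicality, $\mu_{c_j}>s/4\ge\sigma+1$, so the head at scale $\sigma$ is unaffected. The affected heads of $c_j$ thus have distinct scales among $s/4,s/2,s,\dots$. Together they lose a factor of at most $e^{8\alpha/s}$.

Combining the two factors with \eqref{eq:budget} gives
\[
P^-(\omega)\ge\exp\Bigl(-(8\alpha+1)\frac{\theta}{36\alpha}\Bigr)P^+(\omega)\ge(1-\theta/4)P^+(\omega).
\]
With \eqref{eq:typical}, the distance $\sum_\omega\max\{0,P^+(\omega)-P^-(\omega)\}$ is at most $\theta/2$.
\end{proof}

\subsection{Accuracy}

\begin{proof}[Proof of Lemma~\ref{lem:accurate}]
Since $n\ge\mov(\bpi)>L$, there are $L$ reserved voters. Write $\mu_c(t)$ and $\sigma_c(t)$ for the values after step~1 of round $t$, and let $\mu_c(0)=0$. While $c$ remains, $\mu_c(t)$ is nondecreasing and at most $n$. A loop can end only when $\mu_c<\sigma_c$, so $\sigma_c(t)\ge\max\{1,\mu_c(t)\}$.

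\emph{Total weight.} The voters who arrive at $c$ in round $t$ have weight $\mu_c(t)-\mu_c(t-1)$ and record $\sigma_c(t)$. The elimination of $c$ therefore raises the total weight by
\[
\beta\sum_t\frac{\mu_c(t)-\mu_c(t-1)}{\sigma_c(t)}\le\beta\int_0^n\frac{du}{\max\{1,u\}}=\beta(1+\ln n).
\]
The total weight, including that of retired voters, starts at most $1$ and so never exceeds $W$. In particular, at most $W$ voters retire.

\emph{Total bonus.} On a typical transcript, $\sigma_c(t)\le\max\{\beta,4\mu_c(t)\}$. So only the first $\log_2(8n)$ scales can occur, and in each round the scales of the remaining candidates sum to at most $m\beta+4W\le5W$. We have $\Pr[Z_{c,\sigma}>\nu\sigma]\le e^{-\nu}$. By \eqref{eq:typical} and a union bound, with probability at least $3/4$ the transcript is typical and $Z_{c,\sigma}\le\nu\sigma$ for all $c$ and all these scales. Condition on this event. Then $b_c\le2\nu\sigma_c$, so in each round the bonuses of the remaining candidates sum to at most $L$.

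\emph{A nearby profile.} Let $w$ be the output of $\cB$. Replay the run, treating the reserved voters as $L$ tokens. Whenever a bonus $b_c$ is initialized or grows, assign that many free tokens to $c$. When $c$ is eliminated, its tokens become free. By the bound on the total bonus, free tokens never run out.

Define $\bpi'$ as follows. A reserved voter ranks the candidates to which her token was assigned, in order of assignment, followed by $w$ if it is not yet listed. A retired voter ranks the candidates at which she was active, in order, followed by $w$. These rankings are completed arbitrarily, and all other ballots are unchanged. Thus $\bpi'$ differs from $\bpi$ in at most $L+W$ ballots.

We show by induction that STV on $\bpi'$ makes the same eliminations as $\cB$. In a given round, active voters and assigned tokens contribute exactly the noisy scores. Retired voters count for $w$. A free token counts either for $w$ or for a candidate to which it is assigned in a later round. So the candidate that $\cB$ eliminates has exactly its noisy score, and every other candidate has at least its noisy score. STV therefore eliminates the same candidate. Hence $w=\stv(\bpi')$, which equals $\stv(\bpi)$ because $\mov(\bpi)>L+W$.
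\end{proof}

\subsection{From Stability to Privacy}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Set
\[
\lambda=4\ln(2m/\gamma),\qquad\theta=\frac{\eps}{5\lambda},\qquad T=\Bigl\lceil\frac{32}{\theta}\bigl(\lambda+\ln(5m/\eps)\bigr)\Bigr\rceil .
\]
The algorithm $\cM$ runs $\cB$ independently $T$ times. With $f_c$ the fraction of runs that return $c$, it outputs $c$ with probability proportional to $e^{\lambda f_c}$. Every candidate is output with probability at least $e^{-\lambda}/m$.

For neighbors $\bpi,\bpi'$, Lemma~\ref{lem:stable} lets us couple the runs so that each pair disagrees independently with probability at most $\theta$. By a Chernoff bound, more than $2\theta T$ pairs disagree with probability at most $e^{-\theta T/3}\le(\eps/5)e^{-\lambda}/m$. Otherwise every $f_c$ moves by at most $2\theta$, and the output probabilities change by a factor of at most $e^{4\lambda\theta}$. Therefore
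\[
\Pr[\cM(\bpi)=c]\le\bigl(e^{4\eps/5}+\eps/5\bigr)\Pr[\cM(\bpi')=c]\le e^\eps\Pr[\cM(\bpi')=c].
\]

Suppose $\mov(\bpi)>L+W$. By Lemma~\ref{lem:accurate} and Hoeffding's inequality, the winner has frequency at least $5/8$, except with probability $e^{-T/32}\le\gamma/2$. In that case another candidate is output with probability at most $me^{-\lambda/4}=\gamma/2$. Finally, $L+W=O\bigl((m/\theta)\log^4(nm/\theta)\bigr)$, which is the stated margin.

Truncating the loops and using finite precision gives a worst-case polynomial-time algorithm within total variation distance $\eps e^{-\lambda}/(10m)$ of $\cM$. This changes each output probability by a factor $1\pm\eps/10$, which we absorb by starting from $\eps/2$ and $\gamma/2$.
\end{proof}

\section{Additional Details for the Lower Bounds}

\subsection{Sharing from Circuits}

We use two consequences of Assumption~\ref{as:owf}, with security parameter $S$ \citep{HILL99,GGM86,Nao91}. The first is a pseudorandom function family $f_\kappa:\{0,1\}^S\to\{0,1\}^S$ with keys $\kappa\in\{0,1\}^S$. The second is a computationally hiding commitment scheme that uses a public random string. With probability $1-o(1)$ over this string, no commitment can be opened to two different messages. Both run in a fixed polynomial time in $S$ and are secure against all polynomial-size circuits.

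\begin{proof}[Proof of Lemma~\ref{lem:share}(a)]
We may assume that the output gate is not an input and has no successor. Draw an independent uniform key $\kappa_g$ for each gate $g$, including the inputs. The secret $a$ is given by the first $\log_2M$ bits of the output key.

For a gate $g$ with predecessors $g_1,g_2$, define the \emph{masks} $u_{g,i}=f_{\kappa_{g_i}}(g,i)$ for $i=1,2$. Publish the following strings:
\begin{itemize}
\item for an input $v$, a commitment to $\kappa_v$;
\item for an AND gate $g$, both $\kappa_g\oplus u_{g,1}$ and $\kappa_g\oplus u_{g,2}$;
\item for an OR gate $g$, the string $\kappa_g\oplus u_{g,1}\oplus u_{g,2}$.
\end{itemize}
The record $x_v$ consists of $\kappa_v$ and the opening of its commitment.

The decoder $F$ has the public strings built in. It finds the set $X$ of inputs whose records fail to open their commitments, and evaluates $\Gamma$ on $X$. It then recovers, in topological order, the key of every gate of value $0$. This is possible because an AND gate of value $0$ has a predecessor of value $0$, and an OR gate of value $0$ has two. If the output gate has value $0$, then $F$ returns the secret, and otherwise it returns $1$. Each gate of $\Gamma$ costs a fixed polynomial in $S$, which gives the size bounds.

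\emph{Robustness.} Suppose the commitments are binding and at most $\rho<\opt(\Gamma)$ records are changed. Then $|X|\le\rho$, and every record outside $X$ contains its true key. The set $X$ does not satisfy $\Gamma$, so $F$ returns $a$.

\emph{Fragility.} Let $X$ satisfy $\Gamma$, and call a gate \emph{lost} if it has value $1$ on $X$. The guesser's view consists of the public strings and the records outside $X$. We modify the view by treating each lost gate $g$, in topological order, in two steps.

First, we make the strings published for $g$ independent of $\kappa_g$. If $g$ is an input, we replace its commitment by a commitment to zeros. This is indistinguishable, because the opening is not in the view. If $g$ is not an input, each string published for $g$ involves a mask from a lost predecessor. That mask has already been made uniform and appears nowhere else. So these strings are already uniform and independent of all keys and of the rest of the view.

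Second, if $g$ is not the output, the view now depends on $\kappa_g$ only through values of $f_{\kappa_g}$ at distinct points. We replace these masks by independent uniform strings, which is indistinguishable by pseudorandomness.

In each replacement, a distinguisher can sample the output key itself and check the guess. So the polynomially many replacements change the guessing probability negligibly. The output gate is lost, so the final view is independent of $a$. The original guessing probability is therefore at most $1/M+S^{-\omega(1)}\le2/M$.
\end{proof}

\subsection{Sharing from Formulas}

\begin{proof}[Proof of Lemma~\ref{lem:share}(b)]
Identify $[M]$ with the field $\F_M$. Exchange AND and OR in $B$, and convert the result to a monotone span program \citep{BL88,KW93}. In polynomial time, this gives a matrix $A_v$ over $\F_M$ for each variable $v$, with at most $S^4$ rows in total and a common number $d\le S^4$ of columns. These matrices have the following property, where $e_1$ is the first unit vector:
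\[
\text{the rows of }(A_v)_{v\notin X}\text{ span }e_1^\top\quad\Longleftrightarrow\quad X\text{ does not satisfy }B .
\]
Draw a uniformly random symmetric $d\times d$ matrix $H$. The secret is $a=H_{11}$. The records are $x_v=A_vH$, padded to a common length.

\emph{Fragility.} If $X$ satisfies $B$, there is a vector $z$ with $z_1=1$ and $A_vz=0$ for all $v\notin X$. For $c\in\F_M$, the bijection $H\mapsto H+czz^\top$ adds $c$ to the secret and fixes every record outside $X$. So these records are independent of $a$. The decoder below depends only on $B$ and reveals nothing more.

\emph{Robustness.} Given records $Y_v$, say that $u$ and $v$ \emph{conflict} if $Y_uA_v^\top\ne A_uY_v^\top$. Two unchanged records never conflict, because $H$ is symmetric. The decoder discards a maximal collection of disjoint conflicting pairs. Let $I$ be the set of remaining positions. The decoder solves $e_1^\top=\sum_{u\in I}\lambda_u^\top A_u$ for vectors $\lambda_u$ and outputs $\sum_{u\in I}\lambda_u^\top Y_ue_1$. It outputs $1$ if there is no solution.

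Suppose at most $\rho$ records are changed and $\opt(B)>2\rho$. Let $I_0\subseteq I$ be the unchanged remaining positions. Each discarded pair contains a changed record, so at most $2\rho$ positions lie outside $I_0$. Hence the rows of $(A_v)_{v\in I_0}$ span $e_1^\top$, and the $\lambda_u$ exist. There are no conflicts within $I$, so $Y_uA_v^\top=A_uHA_v^\top$ for all $u\in I$ and $v\in I_0$. Taking linear combinations gives $Y_ue_1=A_uHe_1$ for all $u\in I$. The output is therefore $e_1^\top He_1=a$.
\end{proof}

\subsection{Proofs of the Theorems}

Each proof assumes that the algorithm $\cM$ exists and applies Lemma~\ref{lem:test}. We choose parameters so that $P\ge1-\gamma-o(1)$ on no-instances and $P=o(1)$ on yes-instances. We then repeat the experiment $\lceil4/(1-\gamma)\rceil$ times and answer ``no'' if $\cM$ ever outputs $w_a$. For large $S$, this errs with probability at most $1/3$. Smaller instances are solved by exhaustive search.

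\begin{proof}[Proof of Theorem~\ref{thm:tight}]
Given an instance of $k$-Clique, build $\Gamma$ by Lemma~\ref{lem:gap} and the sharing by Lemma~\ref{lem:share}(a). By Lemma~\ref{lem:sim}, $S\le m\le S^{C+c_2}$ for large $S$, where $c_2$ depends only on $c_0$ and $c_1$. Choose
\[
C=\lceil(c_2+4)/\zeta\rceil,\qquad\rho=S^{C-3},\qquad h=\lceil1/\eps\rceil\le m .
\]
Then $m^{1-\zeta}\le S^{C+c_2-\zeta C}\le S^{C-4}\le\rho/c_0$, so $\cM$ is $(h\rho/c_0,\gamma)$-useful.

If there is no $k$-clique, the sharing is $\rho$-robust with probability $1-o(1)$ over $\Gamma$. If there is one, the sharing is $K$-fragile for the constant $K=k^{12kC}$. Since $\eps h\le1+\eps$ and $\eps=o(\log S)$, \eqref{eq:fragile} then gives
\[
P\le e^{(1+\eps)K}\bigl(2/S+(1+\eps)Km^{-\zeta}\bigr)=o(1).
\]
The profile has $O(h\rho m^2)=O(m^4)$ voters. So, for each fixed $k$, the test runs in time $O(S^c)$, where $c$ depends on $\zeta$, $\cM$ and the cryptographic primitives but not on $k$. This contradicts Assumption~\ref{as:clique}.
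\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clique}]
Use the formula of Lemma~\ref{lem:gap}(a) and the sharing of Lemma~\ref{lem:share}(b), with $h=1$ and $\rho=\lfloor R/2\rfloor$. Now $S\le m\le S^{c_3}$ for an absolute constant $c_3$. The test runs in time $O(S^{c'})$, where $c'$ depends only on $\cM$. Take the $k$ that Assumption~\ref{as:clique} gives for $c'$, and set $c=1/(4kc_3)$.

Suppose $\cM$ is $(m^c,\gamma)$-useful. For large $S$ we have $m^c\le S^{1/(4k)}\le\rho/c_0$, so Lemma~\ref{lem:test} applies. Without a $k$-clique, the sharing is $\rho$-robust. With one, it is $k^2$-fragile, and $P\le e^{\eps k^2}(2/S+k^2\delta)=o(1)$. The test thus decides $k$-Clique in time $O(S^{c'})$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:np}]
We use the following result of \citet{DS04}. For every constant $\eta>0$, given a monotone formula $B$ with $S$ leaves and a positive integer $K\le S$, it is NP-hard to distinguish $\opt(B)\le K$ from $\opt(B)>Kg$, where $g=2^{(\log S)^{1-\eta}}$.

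Take $\eta=\zeta/2$, and use Lemma~\ref{lem:share}(b) with $\eps=1/K$, $h=1$ and $\rho=\lfloor Kg/2\rfloor$. Since $m\le S^{c_3}$, we have $2^{(\log m)^{1-\zeta}}/\eps\le\rho/c_0$ for large $S$. If $\opt(B)>Kg$, the sharing is $\rho$-robust. If $\opt(B)\le K$, then \eqref{eq:fragile} gives $P\le2e/S$. The test runs in polynomial time, so NP $\subseteq$ BPP.
\end{proof}

\end{document}
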